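\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[margin=1.02in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\vep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Equidistribution of saddle periodic points without coding]{Equidistribution of saddle periodic points on compact K\"ahler manifolds without symbolic coding}
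\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Luo and Zhou proved that, for an automorphism of a compact K\"ahler manifold with simple action on cohomology, the saddle periodic points equidistribute towards the equilibrium measure. We give a short proof that uses no Markov partition and no symbolic coding. It counts the points given by Katok's closing lemma directly, by means of conditional measures on unstable manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

For many holomorphic dynamical systems, the periodic points of large period are distributed like the measure of maximal entropy. This was shown by Lyubich \cite{Lyu83} on $\Pb^1$ and by Briend--Duval \cite{BD99} on $\Pb^k$. For invertible maps the relevant periodic points are saddles. They were treated by Bedford--Lyubich--Smillie \cite{BLS93b} for polynomial automorphisms of $\C^2$, by Cantat \cite{Can01} on projective K3 surfaces, by Dujardin \cite{Duj06} for a class of birational surface maps, and by Dinh--Sibony \cite{DS16} for H\'enon-type maps of $\C^k$. A rate of convergence in $\C^2$ was recently obtained by de Th\'elin--Dinh--Kaufmann \cite{dTDK26}.

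The case of compact K\"ahler manifolds was settled by Luo--Zhou \cite{LZ26a}, who transfer the problem to a countable Markov shift. They extend that method to meromorphic maps in \cite{LZ26b}. The purpose of this paper is to prove the theorem of \cite{LZ26a} by a direct count on the manifold.
\medskip

Let $f$ be a holomorphic automorphism of a compact K\"ahler manifold $X$ of dimension $k$. The \textit{dynamical degrees} $d_0,\dots,d_k$ of $f$ are the spectral radii of $f^*$ on the spaces $H^{q,q}(X,\C)$.

\begin{definition}\label{def:simple}
We say that $f$ has \emph{simple action on cohomology} if one dynamical degree $d:=d_p$ is strictly larger than all the others, and if $d$ is the only eigenvalue of modulus $d$ of $f^*$ on $H^{p,p}(X,\C)$ and has algebraic multiplicity one.
\end{definition}

Such a map has an \textit{equilibrium measure} $\mu=T^+\wedge T^-$, the normalized intersection of its two Green currents; see Section~\ref{sec:auto}. A fixed point $z$ of $f^n$ is a \textit{saddle} if $D_zf^n$ has eigenvalues inside and outside the unit circle and none on it.

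\begin{theorem}[Luo--Zhou]\label{thm:main}
Suppose that $f$ has simple action on cohomology. Denote by $P_n$ the set of isolated fixed points of $f^n$, counted with multiplicity, and by $SP_n\subset P_n$ the set of saddles. For $Q_n=P_n$ and for $Q_n=SP_n$, we have the weak convergence
\[
    d^{-n}\sum_{z\in Q_n}\delta_z\longrightarrow\mu\qquad\text{as }n\to\infty.
\]
\end{theorem}

As observed in \cite{LZ26a}, this covers all automorphisms of positive entropy of compact K\"ahler surfaces.
\medskip

From complex dynamics we take the same two facts as \cite{LZ26a}: the measure $\mu$ is mixing and hyperbolic with entropy $\log d$ \cite{DS10}, and $\#P_n\leq d^n+o(d^n)$ \cite{DNV18}. The problem is to produce enough saddles, with the sharp constant. For this, Luo--Zhou combine Ben Ovadia's coding theorem \cite{BO18}, which extends that of Sarig \cite{Sar13}, with Buzzi's injective recoding \cite{Buz20} and the theory of positive recurrent Markov shifts. We use none of these. In their place we quote Katok's closing lemma, Pesin's local invariant manifolds, and the classical expression of entropy through a partition of the unstable manifolds. These three results hold for every ergodic hyperbolic measure of saddle type, whatever its entropy.

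The proof rests on one inequality, which is used twice. Let $I$ be the information function of the unstable partition, so that $\int I\,d\mu=\log d$, and let $I_n$ be its Birkhoff sums. For a suitable small set $A$, let $Z_n$ be the set of saddles obtained by closing the orbits that return to $A$ at time $n$. Counting atoms of the partition gives
\[
    \int_A e^{I_n}\,(\psi\circ f^n)\,d\mu\leq\#Z_n\int\psi\,d\mu
\]
for an explicit integrable weight $\psi\geq\mathbf 1_A$. First, since $\#Z_n=O(d^n)$, the inequality bounds an exponential moment of $I_n-n\log d$. This forces $I-\log d$ to be a coboundary. Second, once this is known, $e^{I_n}$ is almost equal to $d^n$ on the returning orbits. By mixing, the same inequality then says that $\#Z_n$ is at least about $\mu(A)d^n$.
\medskip

Section~\ref{sec:auto} states the two facts from complex dynamics. Section~\ref{sec:hyp} collects the tools from ergodic theory. The count is carried out in Section~\ref{sec:count}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}.

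\medskip
\noindent\textbf{Attribution.} The closest earlier argument is that of Bedford--Lyubich--Smillie \cite{BLS93b}. The plan of closing the returns to disjoint boxes, applying mixing and comparing with an upper bound is theirs. They rely on the product structure of $\mu$ and on the scaling of its unstable conditional measures by the factor $d$, which come from the Green currents \cite{BLS93a}. What is added here is that the scaling can be read off from the upper bound on periodic points, and that the weight $\psi$ makes the product structure of $\mu$ unnecessary. The last step of Lemma~\ref{lem:coboundary} is the known $L^1$ coboundary argument; see \cite{LiS83,AW00}.

\section{Automorphisms with simple action on cohomology}\label{sec:auto}

Let $f$, $p$ and $d$ be as in Definition~\ref{def:simple}. We have $0<p<k$ because $d_0=d_k=1$. Dinh--Sibony \cite{DS10} construct positive closed currents $T^+$ and $T^-$, of bidegrees $(p,p)$ and $(k-p,k-p)$, with $f^*T^+=dT^+$ and $f_*T^-=dT^-$. The product $\mu=T^+\wedge T^-$ is defined through super-potentials and is normalized to have mass one. The currents will play no further role, since we need only the following statements.

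\begin{theorem}[{\cite[Theorem~4.4.2]{DS10}}]\label{thm:DS}
The measure $\mu$ is invariant and mixing, and $h_\mu(f)=\log d$. Counted with complex multiplicity, $p$ of its Lyapunov exponents are positive and the other $k-p$ are negative.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3]{DNV18}}]\label{thm:DNV}
Counting multiplicities, we have $\#P_n\leq d^n+o(d^n)$ as $n\to\infty$.
\end{theorem}

Each $P_n$ is finite, as it consists of the isolated points of a compact analytic set. At a saddle, $1$ is not an eigenvalue of $D_zf^n$, so saddles are isolated and have multiplicity one.

\section{Hyperbolic measures}\label{sec:hyp}

In this section and the next, $f$ is any $C^2$ diffeomorphism of a compact Riemannian manifold $X$, and $\mu$ is an ergodic invariant probability measure whose Lyapunov exponents are nonzero and take both signs. We put $h:=h_\mu(f)$ and still write $SP_n$ for the set of saddle fixed points of $f^n$.

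\subsection{Basic notions}

We begin with Katok's closing lemma \cite[Section~3, Main Lemma]{Kat80}. For the form with an exponential estimate, see \cite[Lemma~2.1]{KS18} and \cite[Section~15.1]{BP07}. The hyperbolic periodic point constructed by Katok has the same stable and unstable dimensions as $\mu$, so it is a saddle.

\begin{theorem}[Closing lemma]\label{thm:closing}
There are a set $\Lambda_0$ with $\mu(\Lambda_0)>0$, a constant $\gamma>0$ and, for each $\vep>0$, a number $\beta(\vep)>0$ with the following property. If $n\geq1$, $x\in\Lambda_0\cap f^{-n}\Lambda_0$ and $\dist(x,f^nx)<\beta(\vep)$, then some $z\in SP_n$ satisfies
\begin{equation}\label{eq:shadow}
    \dist(f^jx,f^jz)\leq\vep\,e^{-\gamma\min(j,\,n-j)}\qquad\text{for }0\leq j\leq n.
\end{equation}
\end{theorem}

We fix $\Lambda_0$, $\gamma$ and $\beta$ from now on. Almost every $x$ has a stable manifold $W^s(x)$ and an unstable manifold $W^u(x)$. They are injectively immersed in $X$, and we give them their manifold topology. Their local pieces are described by Pesin theory; see \cite[Sections~2.1--2.2]{LY85} or \cite{BP07}.

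\begin{theorem}[Local manifolds]\label{thm:pesin}
There are an invariant Borel set $X_0$ of full measure, a Borel function $r\colon X_0\to(0,1]$ and a Borel family of sets $L(x)\supset B(x,r(x))$ such that, for all $x\in X_0$:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $r(f^jx)\geq e^{-\gamma|j|}r(x)$ for every integer $j$;
\item the sets
\begin{align*}
    W^s_\loc(x)&:=\{y\in X: f^jy\in L(f^jx)\text{ for all }j\geq0\},\\
    W^u_\loc(x)&:=\{y\in X: f^jy\in L(f^jx)\text{ for all }j\leq0\}
\end{align*}
are relatively compact neighbourhoods of $x$ in $W^s(x)$ and $W^u(x)$ respectively, and they meet only at $x$.
\end{enumerate}
\end{theorem}

Here $L(x)$ is the image of a small box under the Lyapunov chart at $x$. The size of these charts can be made to vary along orbits at an arbitrarily small exponential rate, which is why (1) can be arranged for the given $\gamma$.

\subsection{Unstable partitions and entropy}

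For a measurable partition $\xi$, we write $\xi(x)$ for the atom containing $x$ and $\mu_x$ for the conditional measure of $\mu$ on it. We put $\xi_n:=f^{-n}\xi$, so that $\xi_n(x)=f^{-n}(\xi(f^nx))$. The partition in the next theorem was constructed by Ledrappier--Strelcyn \cite{LS82}; see also \cite[Lemma~3.1.1]{LY85}. Property (3) is \cite[Corollary~5.3]{LY85}.

\begin{theorem}[Unstable partition]\label{thm:partition}
There is a measurable partition $\xi$ of $X$ such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item for almost every $x$, the atom $\xi(x)$ is a relatively compact neighbourhood of $x$ in $W^u(x)$;
\item $\xi_1$ refines $\xi$;
\item the function $I(x):=-\log\mu_x(\xi_1(x))$ satisfies $\int I\,d\mu=h$.
\end{enumerate}
\end{theorem}

Fix such a partition. By invariance, the conditional measure of $\mu$ on $\xi_1(x)$ is $(f^{-1})_*\mu_{fx}$. As $I$ is finite almost everywhere, this conditional measure is also the normalized restriction of $\mu_x$ to $\xi_1(x)$. Iterating, we get for almost every $x$
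\begin{equation}\label{eq:conditional}
    \mu_x|_{\xi_n(x)}=e^{-I_n(x)}\,(f^{-n})_*\mu_{f^nx},\qquad\text{where }I_n:=\sum_{j=0}^{n-1}I\circ f^j.
\end{equation}
In particular $e^{-I_n(x)}=\mu_x(\xi_n(x))$, and almost every $\mu_x$ is carried by countably many atoms of $\xi_n$.

The whole count will take place in one small set, which we now choose.

\begin{lemma}\label{lem:set}
There are $\rho>0$, a compact set $\Lambda\subset\Lambda_0\cap X_0$ of positive measure and continuous functions $\pi^s,\pi^u\colon\Lambda\to[0,1]$ such that $r>2\rho$ on $\Lambda$, $\diam\Lambda<\beta(\rho)$, and for all $x,y\in\Lambda$,
\begin{align*}
    y\in W^s_\loc(x)&\iff\pi^s(x)=\pi^s(y),\\
    y\in W^u_\loc(x)&\iff\pi^u(x)=\pi^u(y)\iff\xi(x)=\xi(y).
\end{align*}
In particular, $(\pi^s,\pi^u)$ is a homeomorphism from $\Lambda$ onto a subset of $[0,1]^2$.
\end{lemma}

\begin{proof}
Let $\xi'$ be the partition given by Theorem~\ref{thm:partition} for $f^{-1}$. Since $\xi'$ and $\xi$ are measurable partitions, there is a Borel set $X_1\subset X_0$ of full measure on which their atoms are the fibres of Borel functions $\pi^s,\pi^u\colon X_1\to[0,1]$. For $x\in X_1$, let $t(x)$ be the distance from $x$ to the set
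\[
    X_1\cap\Bigl(\bigl(\xi(x)\mathbin{\triangle}W^u_\loc(x)\bigr)\cup\bigl(\xi'(x)\mathbin{\triangle}W^s_\loc(x)\bigr)\Bigr).
\]
The function $t$ is $\mu$-measurable, because each set $\{t<c\}$ is the projection of a Borel set. The symmetric difference of two relatively compact neighbourhoods of $x$ in $W^u(x)$, or in $W^s(x)$, lies in a compact set that misses $x$. Hence $t>0$ almost everywhere.

Choose $\rho$ so that $\Lambda_0\cap X_1\cap\{r>2\rho,\ t>\rho\}$ has positive measure. By Lusin's theorem, this set contains a compact set $\Lambda$ of positive measure and of diameter less than $\min(\rho,\beta(\rho))$ on which $\pi^s$ and $\pi^u$ are continuous. The equivalences hold because $\dist(x,y)<t(x)$ for $x,y\in\Lambda$. Finally, $(\pi^s,\pi^u)$ is injective on $\Lambda$ by Theorem~\ref{thm:pesin}(2).
\end{proof}

\subsection{Coboundaries}

The next lemma uses only the ergodicity of $\mu$. We need Koml\'os' theorem \cite{Kom67}: a bounded sequence in $L^1$ of a finite measure has a subsequence whose Ces\`aro means converge almost everywhere to an integrable function.

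\begin{lemma}\label{lem:coboundary}
Let $g\in L^1(\mu)$ have integral zero, and put $g_n:=\sum_{j=0}^{n-1}g\circ f^j$. Suppose that, for some constant $C$,
\[
    \int_{\Lambda\cap f^{-n}\Lambda}e^{g_n}\,d\mu\leq C\qquad\text{for all }n\geq1.
\]
Then there is a measurable function $\phi\colon\Lambda\to\R$ such that $g_n=\phi-\phi\circ f^n$ almost everywhere on $\Lambda\cap f^{-n}\Lambda$, for all $n\geq1$.
\end{lemma}

\begin{proof}
Let $F$ be the first return map to $\Lambda$. It preserves $\mu|_\Lambda$ and is ergodic. Let $\tau_m(x)$ be the $m$-th return time of $x\in\Lambda$, and put $G_m(x):=g_{\tau_m(x)}(x)$. Then $\tau_m$ and $G_m$ are the Birkhoff sums of $\tau_1$ and $G_1$ under $F$. By Kac's formula they are integrable, with
\[
    \int_\Lambda\tau_m\,d\mu=m,\qquad\int_\Lambda G_m\,d\mu=m\int_X g\,d\mu=0.
\]
Fix $N\geq1$. The positive part of $G_m$ satisfies $G_m^+\leq e^{G_m-\tau_m/N}+\tau_m/N$. We sum over $m$ and group the exponential terms according to the value $n$ of $\tau_m$. This gives
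\[
    \sum_{m=1}^N\int_\Lambda G_m^+\,d\mu
    \leq\sum_{n\geq1}e^{-n/N}\int_{\Lambda\cap f^{-n}\Lambda}e^{g_n}\,d\mu+\sum_{m=1}^N\frac mN
    \leq(C+1)N.
\]
Since $G_m$ has integral zero, $\int_\Lambda|G_m|\,d\mu=2\int_\Lambda G_m^+\,d\mu$. So the functions $\phi_N:=\frac1N\sum_{m=1}^NG_m$ are bounded in $L^1(\mu|_\Lambda)$.

From $G_m\circ F=G_{m+1}-G_1$ and Birkhoff's theorem, we obtain
\[
    \phi_N-\phi_N\circ F=G_1-\tfrac1N\,G_N\circ F\longrightarrow G_1\qquad\text{almost everywhere}.
\]
By Koml\'os' theorem, the Ces\`aro means of a subsequence of $(\phi_N)$ converge almost everywhere to a finite function $\phi$. Then $G_1=\phi-\phi\circ F$, and hence $G_m=\phi-\phi\circ F^m$ for all $m$. This is the assertion, since for $x\in\Lambda\cap f^{-n}\Lambda$ the time $n$ is one of the $\tau_m(x)$.
\end{proof}

\section{Counting saddle points in the smooth setting}\label{sec:count}

We keep the notation of Section~\ref{sec:hyp}. The following proposition turns a rough upper bound on the number of saddles into a sharp lower bound.

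\begin{proposition}\label{prop:lower}
Suppose that $\mu$ is mixing and that $\#SP_n\leq Ce^{nh}$ for some constant $C$ and all $n\geq1$. Then every weak limit point $\nu$ of the measures
\[
    \eta_n:=e^{-nh}\sum_{z\in SP_n}\delta_z
\]
satisfies $\nu\geq\mu$.
\end{proposition}

Let $0<\vep\leq\rho$. We say that $z\in SP_n$ \textit{$\vep$-shadows} a point $x\in\Lambda\cap f^{-n}\Lambda$ if \eqref{eq:shadow} holds. For $A\subset\Lambda$, let $Z_n(A,\vep)$ be the set of $z\in SP_n$ that $\vep$-shadow some point of $A\cap f^{-n}A$. It lies in the closed $\vep$-neighbourhood of $A$. We first examine when two returning orbits can give the same saddle.

\begin{lemma}\label{lem:distinct}
Let $0<\vep\leq\rho$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $x,y\in\Lambda\cap f^{-n}\Lambda$ are $\vep$-shadowed by the same point of $SP_n$ and $\xi(x)=\xi(y)$, then $\xi_n(x)=\xi_n(y)$.
\item Let $A,B\subset\Lambda$ be compact sets whose images under $\pi^s$, or under $\pi^u$, are disjoint. Then $Z_n(A,\vep)\cap Z_n(B,\vep)=\varnothing$ for all large $n$.
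\end{enumerate}
\end{lemma}

\begin{proof}
Two points $x,y\in\Lambda\cap f^{-n}\Lambda$ that are $\vep$-shadowed by the same saddle satisfy
\begin{equation}\label{eq:close}
    \dist(f^jx,f^jy)\leq2\rho\,e^{-\gamma\min(j,\,n-j)}\qquad\text{for }0\leq j\leq n.
\end{equation}

(1) We have $r>2\rho$ at both $x$ and $f^nx$, so the right-hand side of \eqref{eq:close} is less than $r(f^jx)$ by Theorem~\ref{thm:pesin}(1). Thus $f^jy\in L(f^jx)$ for $0\leq j\leq n$. The same holds for $j\leq0$, because $y\in W^u_\loc(x)$ by Lemma~\ref{lem:set}. Therefore $f^ny\in W^u_\loc(f^nx)$, and Lemma~\ref{lem:set} gives $\xi(f^nx)=\xi(f^ny)$.

(2) Otherwise, for infinitely many $n$ there are $x_n\in A\cap f^{-n}A$ and $y_n\in B\cap f^{-n}B$ satisfying \eqref{eq:close}. Let $(x,y)\in A\times B$ be a limit point of $(x_n,y_n)$. For every $j\geq0$ we have
\[
    \dist(f^jx,f^jy)\leq2\rho\,e^{-\gamma j}<r(f^jx).
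\]
So $y\in W^s_\loc(x)$, that is, $\pi^s(x)=\pi^s(y)$. In the same way, using backward iterates, a limit point $(x',y')\in A\times B$ of $(f^nx_n,f^ny_n)$ satisfies $\pi^u(x')=\pi^u(y')$. Together these two equalities contradict the hypothesis.
\end{proof}

For a Borel set $A\subset\Lambda$ of positive measure, define
\[
    \psi_A(x):=
    \begin{cases}
        1/\mu_x(A)&\text{if $x\in A$ and $\mu_x(A)>0$},\\
        0&\text{otherwise}.
    \end{cases}
\]
Then $\psi_A\geq\mathbf 1_A$ almost everywhere. The integral $\int\psi_A\,d\mu_x$ equals $1$ if $\mu_x(A)>0$ and $0$ otherwise. Hence
\begin{equation}\label{eq:psi}
    \int\psi_A\,d\mu=\mu\{x:\mu_x(A)>0\}\in(0,1].
\end{equation}
We can now prove the inequality announced in the introduction.

\begin{lemma}\label{lem:count}
If $0<\vep\leq\rho$ and $\diam A<\beta(\vep)$, then for all $n\geq1$,
\begin{equation}\label{eq:key}
    \int_Ae^{I_n}\,(\psi_A\circ f^n)\,d\mu\leq\#Z_n(A,\vep)\int\psi_A\,d\mu.
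\end{equation}
\end{lemma}

\begin{proof}
Fix a typical point $x$, and let $D\subset\xi(x)$ be an atom of $\xi_n$ with $\mu_x(D)>0$. Applying \eqref{eq:conditional} at a typical point $y\in D$, we get
\[
    \int_De^{I_n}\,(\psi_A\circ f^n)\,d\mu_x=\int\psi_A\,d\mu_{f^ny}\leq1.
\]
Consequently, $\int_Ae^{I_n}(\psi_A\circ f^n)\,d\mu_x$ is at most the number of atoms $D\subset\xi(x)$ of $\xi_n$ that meet $A\cap f^{-n}A$. Pick a point of $A\cap f^{-n}A$ in each of these atoms. By Theorem~\ref{thm:closing}, each chosen point is $\vep$-shadowed by an element of $Z_n(A,\vep)$. By Lemma~\ref{lem:distinct}(1), different atoms give different elements. Thus
\[
    \int_Ae^{I_n}\,(\psi_A\circ f^n)\,d\mu_x\leq\#Z_n(A,\vep).
\]
The left-hand side vanishes when $\mu_x(A)=0$. Integrating in $x$ and using \eqref{eq:psi} gives \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
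We first apply \eqref{eq:key} with $A=\Lambda$ and $\vep=\rho$. Since $\psi_\Lambda\geq\mathbf 1_\Lambda$ and $\int\psi_\Lambda\,d\mu\leq1$, it yields
\[
    \int_{\Lambda\cap f^{-n}\Lambda}e^{I_n-nh}\,d\mu\leq e^{-nh}\,\#SP_n\leq C.
\]
The function $I-h$ has integral zero by Theorem~\ref{thm:partition}(3). So Lemma~\ref{lem:coboundary} gives a measurable $\phi\colon\Lambda\to\R$ with
\begin{equation}\label{eq:scaling}
    I_n=nh+\phi-\phi\circ f^n\qquad\text{almost everywhere on }\Lambda\cap f^{-n}\Lambda.
\end{equation}

Next, let $0<\vep\leq\rho$, and let $A\subset\Lambda$ be a compact set of diameter less than $\beta(\vep)$ on which $\phi$ oscillates by at most $\vep$. We claim that
\begin{equation}\label{eq:local}
    \liminf_{n\to\infty}e^{-nh}\,\#Z_n(A,\vep)\geq e^{-\vep}\mu(A).
\end{equation}
We may assume that $\mu(A)>0$. By \eqref{eq:scaling}, we have $I_n\geq nh-\vep$ almost everywhere on $A\cap f^{-n}A$. A second application of \eqref{eq:key} gives
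\[
    e^{-nh}\,\#Z_n(A,\vep)\int\psi_A\,d\mu\geq e^{-\vep}\int_A\psi_A\circ f^n\,d\mu.
\]
As $\mu$ is mixing and $\psi_A$ is integrable, the last integral tends to $\mu(A)\int\psi_A\,d\mu$. This proves \eqref{eq:local}.

It remains to add up these estimates. Let $K\subset\Lambda$ be a compact set on which $\phi$ is continuous, and let $K_\vep$ be its closed $\vep$-neighbourhood. Partition $[0,1]$ into finitely many intervals, choose a compact subinterval $J_a$ of each, and put
\[
    A_{ab}:=\{x\in K:\pi^s(x)\in J_a,\ \pi^u(x)\in J_b\}.
\]
The map $(\pi^s,\pi^u)$ is a homeomorphism from the compact set $K$ onto its image. So, if the partition is fine enough, each $A_{ab}$ has diameter less than $\beta(\vep)$ and $\phi$ oscillates on it by at most $\vep$. Taking the subintervals large enough, we also have $\sum_{a,b}\mu(A_{ab})\geq\mu(K)-\vep$. The sets $Z_n(A_{ab},\vep)$ lie in $K_\vep$, and by Lemma~\ref{lem:distinct}(2) they are pairwise disjoint for large $n$. Since $K_\vep$ is closed, \eqref{eq:local} gives
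\[
    \nu(K_\vep)\geq\liminf_{n\to\infty}\eta_n(K_\vep)\geq e^{-\vep}\bigl(\mu(K)-\vep\bigr).
\]
Letting $\vep\to0$, we obtain $\nu(K)\geq\mu(K)$.

By Lusin's theorem, it follows that $\nu(E)\geq\mu(E)$ for every Borel set $E\subset\Lambda$. The measure $\nu$ is invariant because each $\eta_n$ is. Hence $\nu\geq\mu$ on each set $f^j\Lambda$, and therefore on their union. This union has full $\mu$-measure by ergodicity, so $\nu\geq\mu$ on $X$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:DS} and~\ref{thm:DNV}, Proposition~\ref{prop:lower} applies to $f$, viewed as a real diffeomorphism, and to its equilibrium measure $\mu$, with $e^h=d$. Put
\[
    \eta_n:=d^{-n}\sum_{z\in SP_n}\delta_z,\qquad\zeta_n:=d^{-n}\sum_{z\in P_n}\delta_z,
\]
where the second sum is taken with multiplicities. We have $\eta_n\leq\zeta_n$, and $\zeta_n(X)\leq1+o(1)$ by Theorem~\ref{thm:DNV}. So every limit point of $(\eta_n)$ has mass at most one. By Proposition~\ref{prop:lower} it also dominates the probability measure $\mu$, hence it equals $\mu$. As $X$ is compact, $\eta_n\to\mu$. In particular $\eta_n(X)\to1$, so the mass of the positive measure $\zeta_n-\eta_n$ tends to zero. Therefore $\zeta_n\to\mu$ as well.
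\end{proof}

\begin{remark}
Like the proof in \cite{LZ26a}, this one recovers the uniqueness of the measure of maximal entropy, due to de Th\'elin--Dinh \cite{dTD12}. Mixing was used only to obtain \eqref{eq:local}. For a measure that is merely ergodic, the ergodic theorem gives \eqref{eq:local} for Ces\`aro means, and so Proposition~\ref{prop:lower} holds for the limit points of $\frac1N\sum_{n=1}^N\eta_n$. Now let $\mu'$ be ergodic with entropy $\log d$. Its exponents are nonzero and of both signs by \cite[Corollary~2]{dT08}. Since $\eta_n\to\mu$, we get $\mu\geq\mu'$, and thus $\mu'=\mu$. The non-ergodic case follows by ergodic decomposition.
\end{remark}

\end{document}
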